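\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the a priori $\tan\Theta$ Theorem]
{A short proof of the a priori $\tan\Theta$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

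\subjclass{Primary 47A55; Secondary 47B25}
\keywords{Spectral subspaces, off-diagonal perturbation, maximal angle,
Schur complement}

\begin{abstract}
We consider a self-adjoint operator with one part of its spectrum in a
gap of the other part. We give a short self-contained proof of the sharp
\textit{a priori} $\tan\Theta$ bound of Motovilov and Selin on the
rotation of the spectral subspace under an off-diagonal perturbation.
The proof needs no direct rotations, Riccati equations, or
finite-dimensional approximations, and it also covers the larger
perturbations treated by Albeverio and Motovilov. A short proof of the
$\tan2\Theta$ Theorem for unbounded perturbations is included.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a self-adjoint operator on a complex Hilbert space $\fH$ whose
spectrum is split into two non-empty sets $\sigma_-$ and $\sigma_+$ with
\begin{equation}\label{dist}
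d=\dist(\sigma_-,\sigma_+)>0.
\end{equation}
Put $P=\sE_A(\sigma_-)$, $\fH_-=\Ran P$, $\fH_+=\Ker P$, and $J=I-2P$.
A symmetric operator $V$ with $\Dom(V)\supset\Dom(A)$ is called
\emph{off-diagonal} if it maps $\Dom(A)\cap\fH_\pm$ into $\fH_\mp$.
The subspace perturbation problem asks whether the spectrum of $L=A+V$
still splits into two separated parts $\sigma'_-$ and $\sigma'_+$ and,
if it does, how far the projection $Q=\sE_L(\sigma'_-)$ can be from $P$.
This distance is measured by the maximal angle
\[
\theta=\arcsin\|P-Q\|.
\]

Motovilov and Selin \cite{MS} found sharp bounds on $\theta$ for two
dispositions of the sets $\sigma_\pm$. In the first, one set lies to the
left of the other. For bounded $V$, Davis and Kahan \cite{DK} had shown
that then $\tan2\theta\le2\|V\|/d$. The following extension is
\cite[Theorem 1]{MS}; see \cite{GKMV} for a version for quadratic forms.

\begin{introtheorem}\label{T1}
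Assume that $\sup\sigma_-<\inf\sigma_+$. Let $V$ be a symmetric
off-diagonal operator such that $L=\overline{A+V}$ is self-adjoint. Then
the interval $(\sup\sigma_-,\inf\sigma_+)$ contains no spectrum of $L$,
and $Q=\sE_L\bigl((-\infty,\sup\sigma_-]\bigr)$ satisfies
\[
\|P-Q\|\le\sin\Bigl(\frac12\arctan\varkappa\Bigr),\qquad
\varkappa=\inf_{\sup\sigma_-<\mu<\inf\sigma_+}\;
\sup_{0\ne z\in\Dom(A)}\frac{|\lal z,JVz\ral|}{\lal z,|A-\mu|z\ral}.
\]
\end{introtheorem}

In the second disposition one only requires that
\begin{equation}\label{conv}
\sigma_+\cap\conv(\sigma_-)=\emptyset.
\end{equation}
Then $\sigma_-$ lies in a single connected component $\Delta$ of
$\bbR\setminus\sigma_+$, whose length satisfies $2d\le|\Delta|\le\infty$.
The main result of \cite{MS}, and the main subject of this note, is the
\emph{a priori} $\tan\Theta$ Theorem for this disposition.

\begin{introtheorem}\label{T2}
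Assume \eqref{dist} and \eqref{conv}. Let $V$ be a bounded self-adjoint
off-diagonal operator with $\|V\|^2<d\,|\Delta|$; this holds, in
particular, if $\|V\|<\sqrt2\,d$. Let $L=A+V$. Then
$\sigma'_-=\spec(L)\cap\Delta$ is at a positive distance from the rest of
the spectrum of $L$, and
\begin{equation}\label{main}
\|\sE_L(\sigma'_-)-\sE_A(\sigma_-)\|\le
\sin\Bigl(\arctan\frac{\|V\|}{d}\Bigr)
=\frac{\|V\|}{\sqrt{d^2+\|V\|^2}}.
\end{equation}
\end{introtheorem}

The separation of the spectrum is due to Kostrykin, Makarov, and
Motovilov \cite{KMM}. Estimate \eqref{main} is \cite[Theorem 2]{MS} for
$\|V\|<d$. Its extension to $\|V\|<\sqrt2\,d$, conjectured in \cite{MS},
was obtained for eigenvectors in \cite{AMS} and for spectral subspaces by
Albeverio and Motovilov \cite{AM}, who also gave a detailed bound for
$\|V\|^2<d|\Delta|$. Related bounds in symmetric norms appeared recently
in \cite{BM}.

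We know of three earlier proofs of \eqref{main}. The one in \cite{MS}
combines direct rotations, a theorem on polar decompositions, and an
optimization over the numerical range of $J(L^2-\mu)$. The proof in
\cite{AM} uses \cite{MS} for small $V$. For larger $V$ it takes from
\cite{KMM} a solution $X$ of an operator Riccati equation, derives
identities for eigenvectors of $|X|$, and deals with the possible absence
of eigenvectors by finite-rank approximation and strong resolvent
convergence. The simplest proof so far for $\|V\|<d$ appears to be that
of Motovilov \cite{M}. It relies on the same existence theorem,
identities, and approximation, together with a maximization in two
variables.

Our proof works directly with a unit vector $z\in\Ran Q$ whose angle with
$\fH_-$ is almost maximal. Centre a finite gap so that $\Delta=(-b,b)$,
and put $a=b-d$, $t=\tan\theta$, and $\ell=\|Lz\|$. Since $Lz$ also lies
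in $\Ran Q$, its angle with $\fH_-$ is at most $\theta$. This fact and
one polarization identity give, in the limit,
\begin{gather}
t(b-\ell)\le\|V\|,\label{I1}\\
t^2(b^2-\ell^2)+2\ell(\ell-a)\le\|V\|^2\quad\text{if }\ell>a.\label{I2}
\end{gather}
The bound $t\le\|V\|/d$ is read off from \eqref{I1} if $\ell\le a$ and
from \eqref{I2} otherwise.

Both inequalities have predecessors. Inequality \eqref{I1} is a
single-vector form of the \emph{a posteriori} $\tan\Theta$ estimate
\cite{DK,KMM}. Inequality \eqref{I2}, the identity behind it, and the
distinction between $\ell\le a$ and $\ell>a$ are due to Albeverio and
Motovilov \cite[Lemma 2.2 and Section 3]{AM}. They obtain \eqref{I2} from
the Riccati equation when $\|X\|>1$ is an eigenvalue of $|X|$. The
simplification here has three parts. We derive \eqref{I2} in a few lines,
with no Riccati equation and no exact eigenvectors. We pair it with
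\eqref{I1}, which treats all $t$ and all admissible $V$ together and
leaves nothing to optimize. Finally, we replace the existence theorem of
\cite{KMM} by the sign of one resolvent. Beyond standard Hilbert space
theory and the spectral theorem, no outside result is used.

The plan of the note is as follows. Section \ref{S2} records an
elementary fact about two projections. Theorem \ref{T1} is proven in
Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. For a finite
gap, Section \ref{S4} is independent of Section \ref{S3}. In Section
\ref{S5} we show that the same argument yields the finer bound of
\cite[Theorem 5.3]{MS}.

Throughout, $\sE_T(\cdot)$ is the spectral measure of a self-adjoint
operator $T$, and $P^\perp=I-P$. We set $\arctan(+\infty)=\pi/2$. The
space $\fH$ need not be separable, and $A$ may be unbounded.

\section{A pair of projections}\label{S2}

The facts in this section are standard (cf.\ \cite[\S I.6.8]{Kato}). For
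orthogonal projections $P$ and $Q$ we have $P-Q=PQ^\perp-P^\perp Q$. The
two terms act on orthogonal subspaces and have orthogonal ranges, so
\begin{equation}\label{max}
\|P-Q\|=\max\bigl\{\|P^\perp Q\|,\|PQ^\perp\|\bigr\}.
\end{equation}

\begin{lem}\label{Lproj}
Let $P\neq0$ and $Q$ be orthogonal projections with
$\Ran P\cap\Ker Q=\{0\}$, so that $Q\ne0$. Put
\[
c=\inf\{\|Pz\|:\ z\in\Ran Q,\ \|z\|=1\},\qquad
s=\sqrt{1-c^2}=\|P^\perp Q\|.
\]
\begin{itemize}
\item[$(i)$] If $z_n\in\Ran Q$ are unit vectors with $\|Pz_n\|\to c$,
then $QPz_n-c^2z_n\to0$.
\item[$(ii)$] If $c>0$, then $\|P-Q\|=s$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ The operator $C=QP-c^2$ on $\Ran Q$ satisfies $0\le C\le I$. Hence
$\|Cz_n\|^2\le\lal z_n,Cz_n\ral=\|Pz_n\|^2-c^2\to0$.

$(ii)$ The map $P\colon\Ran Q\to\Ran P$ is bounded below by $c$, and its
adjoint $Q\colon\Ran P\to\Ran Q$ is injective. So both maps are
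invertible, with inverses of norm $1/c$. Thus $\|Qx\|\ge c\|x\|$ on
$\Ran P$, which gives $\|PQ^\perp\|=\|Q^\perp P\|\le s$. Now apply
\eqref{max}.
\end{proof}

\section{The $\tan2\Theta$ Theorem for unbounded perturbations.\\
Proof of Theorem \ref{T1}}\label{S3}

We use Lyapunov's monotonicity argument, familiar from the inertia theory
of matrices (see, e.g., \cite{OS}).

\begin{lem}\label{Llyap}
Let $L$ and $G$ be self-adjoint, with $G$ bounded. If
$\re\lal Gz,Lz\ral\ge0$ for all $z\in\Dom(L)$, then $\lal z,Gz\ral\le0$
for all $z\in\Ran\sE_L\bigl((-\infty,0)\bigr)$.
\end{lem}

\begin{proof}
For such $z$ and $\tau>0$ put $z_\tau=e^{\tau L}z\in\Dom(L)$. The function
$\lal z_\tau,Gz_\tau\ral$ has derivative
$2\re\lal Gz_\tau,Lz_\tau\ral\ge0$. It tends to $\lal z,Gz\ral$ as
$\tau\downarrow0$ and to $0$ as $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\mu\in(\sup\sigma_-,\inf\sigma_+)$ and shift $A$ so that $\mu=0$.
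Write $z\in\Dom(A)$ as $z=x+y$ with $x\in\fH_-$ and $y\in\fH_+$, and put
$p=\lal x,|A|x\ral$ and $q=\lal y,|A|y\ral$. Since $V$ is off-diagonal,
$\lal z,JVz\ral=2i\im\lal y,Vx\ral$ and, for $0\le k\le1$,
\begin{equation}\label{form}
\re\lal(J+k)z,Lz\ral=(1-k)p+(1+k)q+2k\re\lal y,Vx\ral.
\end{equation}
Taking $k=0$ gives $\|Lz\|\ge\dist(0,\spec(A))\|z\|$ on the core
$\Dom(A)$ of $L$. Thus $\mu\notin\spec(L)$. As $\mu$ was arbitrary, the
first assertion follows, and $Q=\sE_L\bigl((-\infty,\mu)\bigr)$.

Let $\varkappa_\mu$ be the inner supremum in the definition of
$\varkappa$. Put $\varphi=\frac12\arctan\varkappa_\mu$ and
$k=\cos2\varphi$. We claim that \eqref{form} is then non-negative. This
is clear if $\varkappa_\mu=\infty$, when $k=0$, and if $\varkappa_\mu=0$,
when $\lal y,Vx\ral=0$ for all $x,y$. Otherwise we rescale the components
of $z$, as in \cite[Section 2]{GKMV}. Testing $\varkappa_\mu$ on
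$\sqrt{1-k}\,x+\omega\sqrt{1+k}\,y$ with a suitable unimodular $\omega$
gives
\[
2\sqrt{1-k^2}\,|\lal y,Vx\ral|\le\varkappa_\mu\bigl((1-k)p+(1+k)q\bigr).
\]
Since $\sqrt{1-k^2}=k\varkappa_\mu$, the claim follows.

By closure, $\re\lal(J+k)z,Lz\ral\ge0$ on all of $\Dom(L)$. Lemma
\ref{Llyap} with $G=J+k=2(P^\perp-\sin^2\varphi)$ yields
$\|P^\perp Q\|\le\sin\varphi$. Replacing $A,V,J$ by $-A,-V,-J$ leaves
$\varphi$ unchanged and yields $\|PQ^\perp\|\le\sin\varphi$. It remains
to use \eqref{max} and take the infimum over $\mu$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

After a shift of $A$, the case of a finite gap takes the following form.

\begin{hypo}\label{H}
Let $0\le a<b$, $d=b-a$, $\sigma_-\subset[-a,a]$, and
$\sigma_+\cap(-b,b)=\emptyset$. Let $V$ be bounded, self-adjoint, and
off-diagonal, and assume that $v=\|V\|$ satisfies $v^2<2bd$. Put $L=A+V$
and $Q=\sE_L\bigl((-b,b)\bigr)$.
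\end{hypo}

We first locate the spectrum of $L$. The tool is the Schur complement,
which is also used in \cite{KMM}.

\begin{lem}\label{Lschur}
Assume Hypothesis \ref{H}, and define $r\in[a,b)$ by $(r-a)(r+b)=v^2$.
Then $\spec(L)\cap(-b,b)\subset[-r,r]$ and $\Ran P\cap\Ker Q=\{0\}$.
\end{lem}

\begin{proof}
Let $A_\pm$ be the parts of $A$ in $\fH_\pm$, and let
$B=V|_{\fH_+}\colon\fH_+\to\fH_-$. For $|\lambda|<b$ consider the bounded
self-adjoint operator
\[
S(\lambda)=A_--\lambda-B(A_+-\lambda)^{-1}B^*
\]
on $\fH_-$. With $x,f\in\fH_-$ and $y,g\in\fH_+$, the equation
$(L-\lambda)(x+y)=f+g$ is equivalent to
\[
y=(A_+-\lambda)^{-1}(g-B^*x),\qquad
S(\lambda)x=f-B(A_+-\lambda)^{-1}g.
\]
So if $S(\lambda)$ is boundedly invertible, then $\lambda\notin\spec(L)$
and $P(L-\lambda)^{-1}|_{\fH_-}=S(\lambda)^{-1}$.

Let $r<\lambda<b$. Both $-(A_+-\lambda)^{-1}$ and $(A_++\lambda)^{-1}$
are bounded above by $1/(b+\lambda)$. Hence
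\begin{equation}\label{sign}
S(\lambda)\le-\varepsilon,\qquad S(-\lambda)\ge\varepsilon,\qquad
\text{where}\quad\varepsilon=\lambda-a-\frac{v^2}{b+\lambda}>0.
\end{equation}
Thus $\pm\lambda\notin\spec(L)$, which is the first assertion. Moreover,
for $0\ne x\in\fH_-$,
\[
2\lambda\,\lal x,(L^2-\lambda^2)^{-1}x\ral
=\lal x,S(\lambda)^{-1}x\ral-\lal x,S(-\lambda)^{-1}x\ral<0.
\]
The left-hand side is non-negative for $x\in\Ker Q$, so $Qx\ne0$.
\end{proof}

The next lemma is the core of the proof.

\begin{lem}\label{Lkey}
Assume Hypothesis \ref{H}. Then $\theta=\arcsin\|P-Q\|<\pi/2$, and there
is $\ell\in[0,b)$ such that $t=\tan\theta$ satisfies \eqref{I1} and
\eqref{I2}.
\end{lem}

\begin{proof}
Take $c$, $s$, and $z_n$ as in Lemma \ref{Lproj}. By Lemma \ref{Lschur},
$L$ acts on $\Ran Q$ as a bounded operator of norm at most $r$. Passing
to a subsequence, we may assume that $\|Lz_n\|\to\ell\le r<b$. We drop
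the index $n$ and write $x=Pz$ and $y=P^\perp z$. These vectors belong to
$\Dom(A)$, and $\|x\|\to c$, $\|y\|\to s$.

The vector $Lz$ lies in $\Ran Q$ and has the components $Ax+Vy\in\fH_-$
and $Ay+Vx\in\fH_+$. By the definition of $c$ and $s$,
\[
\|Ax+Vy\|\ge c\|Lz\|,\qquad \|Ay+Vx\|\le s\|Lz\|.
\]
As $\|Ax\|\le a\|x\|$ and $\|Ay\|\ge b\|y\|$, the triangle inequality
gives
\begin{equation}\label{tri}
\|Vy\|\ge c(\ell-a)+o(1),\qquad bs\le s\ell+vc.
\end{equation}
The second inequality rules out $c=0$, because $\ell<b$. Hence
$s=\sin\theta$ and $c=\cos\theta$ by Lemma \ref{Lproj}\,$(ii)$, and
\eqref{I1} follows.

Next, $L^2z$ lies in $\Ran Q$ and stays bounded, so Lemma
\ref{Lproj}\,$(i)$ yields
\begin{equation}\label{id}
\begin{aligned}
\|Ly\|^2-\|Lx\|^2&=\re\lal Lz,L(y-x)\ral=\re\lal L^2z,z-2QPz\ral\\
&=(s^2-c^2)\ell^2+o(1).
\end{aligned}
\end{equation}
Since $V$ is off-diagonal,
\begin{equation}\label{pyth}
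\begin{aligned}
\|Lx\|^2&=\|Ax\|^2+\|Vx\|^2\le(a^2+v^2)c^2+o(1),\\
\|Ly\|^2&=\|Ay\|^2+\|Vy\|^2\ge b^2s^2+\|Vy\|^2+o(1).
\end{aligned}
\end{equation}
If $\ell>a$, then \eqref{tri}--\eqref{pyth} give in the limit
\[
b^2s^2+c^2(\ell-a)^2-(a^2+v^2)c^2\le(s^2-c^2)\ell^2.
\]
Division by $c^2$ turns this into \eqref{I2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Delta$ be finite. Shift $A$ so that $\Delta=(-b,b)$. Then
Hypothesis \ref{H} holds with $a=b-d$, and $\sigma'_-$ is isolated by
Lemma \ref{Lschur}. Take $t$ and $\ell$ from Lemma \ref{Lkey}. We must
show that $t\le v/d$.

If $\ell\le a$, this follows from \eqref{I1}. If $\ell>a$, the numbers
$b^2-\ell^2$ and $\ell(\ell-a)$ are positive and their sum is
$b^2-a\ell\ge bd$. So \eqref{I2} implies
\[
\min\{t^2,2\}\,bd\le v^2.
\]
Since $v^2<2bd$, we conclude that $t^2\le v^2/(bd)\le v^2/d^2$.

If $\Delta$ is a half-line, we may assume that
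$\sup\sigma_-<\inf\sigma_+$, changing the signs of $A$ and $V$ if
necessary. Taking $\mu$ midway between these two points shows that
$\varkappa\le2\|V\|/d$. Theorem \ref{T1} then gives the separation of the
spectrum and the bound
$\theta\le\frac12\arctan(2\|V\|/d)\le\arctan(\|V\|/d)$.
\end{proof}

\begin{ex}
Estimate \eqref{main} is known to be sharp \cite{MS,AM}. To see this,
take $\sigma_-=\{0\}$, $\sigma_+=\{-d,d\}$, and
\[
A=\begin{pmatrix}0&0&0\\0&-d&0\\0&0&d\end{pmatrix},\qquad
V=\frac{v}{\sqrt2}\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix}.
\]
Then $\|V\|=v$, and $L$ has the eigenvalues $0$ and $\pm\sqrt{d^2+v^2}$.
Its kernel is spanned by $(\sqrt2\,d,v,-v)$, so $\tan\theta=v/d$.
\end{ex}

\section{A bound involving the length of the gap}\label{S5}

This section is not needed for Theorem \ref{T2}. It recovers from
\eqref{id} the estimate of \cite[Theorem 5.3]{MS}, in which
$b=|\Delta|/2$ and $b^2-a^2=d(|\Delta|-d)$. The quotient in \eqref{quot}
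below is the one maximized in \cite{M}.

\begin{thm}\label{Tfine}
Assume Hypothesis \ref{H}, and suppose that $N=b^2-a^2-v^2>0$. Then
$\theta\le\frac12\arctan\kappa$, where
\[
\kappa=\begin{cases}
2v/d&\text{if }2v^2\le ad,\\[1mm]
\bigl(bv+\sqrt{(b^2-a^2)(a^2+v^2)}\,\bigr)/N&\text{if }2v^2>ad.
\end{cases}
\]
\end{thm}

\begin{proof}
We keep the notation of the proof of Lemma \ref{Lkey} and may assume that
$s>0$. Put $k=c^2-s^2=\cos2\theta$. If $k\le0$, then \eqref{id} and
\eqref{pyth} give $b^2s^2-(a^2+v^2)c^2\le(s^2-c^2)b^2$, that is,
$N\le0$. So $k>0$.

Substituting $\ell^2=\|Lx+Ly\|^2+o(1)$ in \eqref{id}, we obtain
\begin{align*}
c^2\|Ly\|^2-s^2\|Lx\|^2&=-k\re\lal Lx,Ly\ral+o(1)\\
&\le k\bigl(\|Ax\|\,\|Vy\|+\|Vx\|\,\|Ay\|\bigr)+o(1).
\end{align*}
The vectors $Ay=P^\perp Lz-Vx$ stay bounded. Along a subsequence,
therefore, $\|Ay\|\to us$ and $\|Vy\|\to ws$, where $u\ge b$ and
$0\le w\le v$. In the limit, $sc\,(u^2+w^2-a^2-v^2)\le k(aw+vu)$. Hence
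\begin{equation}\label{quot}
\tan2\theta\le\frac{2(aw+vu)}{u^2-(a^2+v^2-w^2)}
\le\frac{2(aw+bv)}{N+w^2},
\end{equation}
because $0\le a^2+v^2-w^2<b^2$ makes the middle term non-increasing in
$u\ge b$. The last quotient does not exceed $\kappa$, since
\[
\kappa(N+w^2)-2(aw+bv)=\begin{cases}
2(v-w)\bigl(ad-v(v+w)\bigr)/d&\text{if }2v^2\le ad,\\[1mm]
(\kappa w-a)^2/\kappa&\text{if }2v^2>ad.
\end{cases}
\]
In the second case we used $N\kappa^2-2bv\kappa=a^2$.
\end{proof}

\begin{rem}
The other assertions of \cite[Theorem 5.3]{MS} are also immediate.

$(i)$ Using $\sup\sigma_-$ and $\inf\sigma_-$ in place of $\pm a$ in the
derivation of \eqref{sign} shows that
$\sigma'_-\subset[\inf\sigma_--\delta_-,\sup\sigma_-+\delta_+]$. Here
$\delta_\pm\ge0$ are determined by
$\delta_+(\delta_++b+\sup\sigma_-)=v^2$ and
$\delta_-(\delta_-+b-\inf\sigma_-)=v^2$.

$(ii)$ Let $\widetilde Q\ne Q$ be an orthogonal projection commuting with
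$L$, and hence with $Q$. Then some unit vector $z$ lies in
$\Ran Q\cap\Ker\widetilde Q$ or in $\Ker Q\cap\Ran\widetilde Q$. In
either case $\|(P-\widetilde Q)z\|\ge\cos\theta$. So the maximal angle
between $\Ran P$ and $\Ran\widetilde Q$ is at least
$\frac\pi2-\frac12\arctan\kappa>\frac\pi4$. In particular, $\Ran Q$ is
the only reducing subspace of $L$ within the angle $\pi/4$ of $\Ran P$.
\end{rem}

\end{document}
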